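\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\N}{\mathbb N}
\newcommand{\Ex}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tel}{\mathcal T_{\varepsilon,\lambda}}
\newcommand{\Tc}{\mathcal T_c}

\title{The noncompact Schauder fixed point theorem\\
without local $L^0$--convexity and its applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

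\begin{document}
\maketitle

\begin{abstract}
The noncompact Schauder theorem of Guo, Wang, Xu, Yuan and Chen, and its recent
extension to random locally convex modules by Guo, Mu and Tu, rely on
$L^0$--convex neighborhoods of the origin. We prove a Schauder--Kakutani theorem
in modules that need not have such neighborhoods. It suffices that the stably
compact set containing the range be covered, up to concatenation, by countably
many translates of an arbitrarily small $L^0$--convex set, which may have empty
interior. This is automatic in random locally convex modules. As an application,
every stably compact $L^0$--convex set of nonnegative random variables has the
fixed point property for $\sigma$--stable mappings that are continuous in
probability. We also show that, for single--valued selfmappings of stably compact
$L^0$--convex sets, the theorem with no covering hypothesis is equivalent to the
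classical Schauder conjecture.
\end{abstract}

\section*{Introduction and main results}

A topological space has the fixed point property (FPP) if each of its continuous
selfmappings leaves some point fixed. Nonempty compact convex sets have the FPP in
Euclidean spaces by Brouwer's theorem, in normed spaces by Schauder's \cite{Sch},
and in Hausdorff locally convex spaces by Tychonoff's \cite{Ty}. The last two
theorems are reduced to the first by a finite--dimensional approximation, whose
error is controlled by a convex neighborhood of the origin.

Random functional analysis has now gone through the same three stages. The random
Brouwer theorem is found in \cite{DKKS,TMGC}. Guo, Wang, Xu, Yuan and Chen
\cite{GWXYC} proved the Schauder theorem for random sequentially compact
$L^0$--convex subsets of random normed modules, and a set--valued version followed
in \cite{TMGYS}. Very recently Guo, Mu and Tu \cite{GMT} obtained the Tychonoff
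and Schauder--Tychonoff theorems in random locally convex modules. The KKM and
Fan--Browder theorems of \cite{GMT} hold in general topological $L^0$--modules,
but these two theorems on continuous mappings require local $L^0$--convexity.

The present paper goes beyond that requirement. Its main result,
Theorem~\ref{main}, contains the fixed point theorems for continuous and upper
semicontinuous mappings just listed. It also applies to convergence in
probability, which in general is not locally $L^0$--convex (Theorem~\ref{prob}).
Theorem~\ref{equiv} shows that what remains of the problem on stably compact sets
is purely deterministic.

Section~\ref{s1} reviews the background and states the results. Section~\ref{s2}
develops the facts on stable compactness that we need. Section~\ref{s3} constructs
a new Schauder projection and proves Theorem~\ref{main}. Section~\ref{s4} proves
Theorems~\ref{prob} and~\ref{equiv}, and Section~\ref{s5} contains an example and
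some remarks. Results of \cite{GWXYC} are numbered as in the arXiv version whose
main theorem is Theorem~1.12.

\section{The Schauder conjecture. Prerequisites and statements}\label{s1}

\subsection{The FPP of compact convex sets without local convexity}

Problem 54 of the Scottish Book asks whether the following assertion is true.
\begin{itemize}
\item[(S)] Every nonempty compact convex subset of a complete metrizable real
topological vector space has the FPP.
\end{itemize}
Klee \cite{Klee} treated sets on which the identity has finite--dimensional
approximations. Fan \cite{Fan} treated spaces with a separating dual. Idzik
\cite{Idz} treated convexly totally bounded sets, that is, sets covered by
finitely many arbitrarily small convex sets; not every compact convex set is of
this kind \cite{DTW}. Nhu and Tri \cite{NT} proved the FPP for the sets without
extreme points constructed by Roberts \cite{Rob}.

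The status of (S) itself is disputed. Cauty's first proof \cite{C01} contains an
error, as he notes in \cite{C10}. He published a different proof in \cite{C05},
and Ennassik and Taoudi \cite{ET} published another. Nevertheless
\cite[Section~7]{TMGC} reports the problem as open, and we have not been able to
confirm the central construction sketched in \cite{C10}. No proof below uses any
of these claimed solutions, and we do not claim to decide (S).

\subsection{Random pseudonormed modules and stably compact sets}

Fix a probability space $(\Omega,\F,P)$, called the base. Let $L^0=L^0(\F)$ be the
algebra of equivalence classes of real random variables, and let $L^0_+$ and
$L^0_{++}$ consist of its nonnegative and its strictly positive elements.
Relations between random variables or events are understood almost surely. The
symbols $\bigvee$ and $\bigwedge$ denote essential suprema and infima; each equals
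the supremum or infimum of a countable subfamily. A \emph{partition} is a
countable $\F$--measurable partition of $\Omega$, and $I_A$ is the class of the
indicator of $A$. The letter $\eps$ denotes a positive real number. Modules are
real, since a complex module can be regarded as a real one, and $\theta$ is the
null element.

A nonempty subset $S$ of an $L^0$--module is \emph{$L^0$--convex} if it contains
$\sum_{i=1}^n\xi_ix_i$ whenever $x_i\in S$, $\xi_i\in L^0_+$ and $\sum_i\xi_i=1$.
It is \emph{$\sigma$--stable} if, for each partition $(A_n)$ and each sequence
$(x_n)$ in $S$, some $x\in S$ satisfies $I_{A_n}x=I_{A_n}x_n$ for all $n$.

\begin{definition}
An \emph{$L^0$--pseudonorm} on an $L^0$--module $E$ is a mapping
$\rho:E\to L^0_+$ such that, for all $x,y\in E$,
\begin{enumerate}[(P1)]
\item $\rho(x+y)\le\rho(x)+\rho(y)$;
\item $\rho(\xi x)\le\rho(x)$ whenever $\xi\in L^0$ and $|\xi|\le1$;
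\item $\rho(I_Ax)=I_A\rho(x)$ for every $A\in\F$;
\item $\rho(x/n)\to0$ a.s.\ as $n\to\infty$.
\end{enumerate}
A \emph{random pseudonormed module} ($RPN$ module) is a $\sigma$--stable
$L^0$--module $E$ with a nonempty family $\Q$ of $L^0$--pseudonorms, closed under
finite sums, such that $\rho(x)=0$ for all $\rho\in\Q$ only if $x=\theta$.
\end{definition}

If every $\rho\in\Q$ is an $L^0$--seminorm, that is, $\rho(\xi x)=|\xi|\rho(x)$,
we obtain the $\sigma$--stable random locally convex ($RLC$) modules. A random
normed ($RN$) module is the case where $\Q$ is generated by one $L^0$--norm. When
$\F$ is trivial, $RPN$ modules are just the Hausdorff real topological vector
spaces, because every vector topology is generated by $F$--seminorms.

In an $RPN$ module the element $x$ in the definition of $\sigma$--stability is
unique by (P3). We write $x=\sum_nI_{A_n}x_n$ and call it a concatenation. The set
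of all concatenations of elements of $H$ is $\sigma(H)$. A mapping is
\emph{$\sigma$--stable} if it commutes with concatenations. Such a mapping $f$ is
local: $I_Ax=I_Ay$ implies $I_Af(x)=I_Af(y)$. Finite products of $RPN$ modules are
$RPN$ modules under the sums of pseudonorms of the coordinates.

The $(\eps,\lambda)$--topology $\Tel$ is generated by the pseudometrics
$\Ex[\rho(x-y)\wedge1]$, $\rho\in\Q$. The finer topology $\Tc$ has as basic
neighborhoods of $\theta$ the sets
\[
\{x:\rho_n(x)<\eta\text{ on }A_n\text{ for all }n\},
\]
where $\rho_n\in\Q$, $\eta\in L^0_{++}$ and $(A_n)$ is a partition. For an $RLC$
module this is the topology $\Tc(\mathcal P_{cc})$ of \cite{GMT}. Both topologies
are Hausdorff. Topological terms refer to $\Tel$ unless we say otherwise. A
$\sigma$--stable set has the same closure in both (Lemma~\ref{basic}).

\begin{definition}\label{sc}
A $\sigma$--stable set $K$ is \emph{stably compact} if every family of relatively
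closed $\sigma$--stable subsets of $K$ with the finite intersection property has a
common point.
\end{definition}

The notion comes from \cite{JZ} and is developed in \cite{GMPTY}. In
\cite[Section~5]{GWXYC} it is stated for families closed under concatenation. This
makes no difference, since a family can be enlarged by all concatenations of its
finite intersections. For $\sigma$--stable subsets of $RN$ modules, stable
compactness is equivalent to random sequential compactness
\cite[Section~5]{GWXYC}. We use this equivalence only to compare our results with
earlier ones.

\subsection{The Schauder--Kakutani theorem for mappings with $L^0$--convexly
separable range}

\begin{definition}\label{cs}
A subset $K$ of an $RPN$ module $(E,\Q)$ is \emph{$L^0$--convexly separable} if
for every $\rho\in\Q$ and $\eps>0$ there are a countable set $H\subset E$ and a
$\sigma$--stable $L^0$--convex set $D\subset\{x:\rho(x)\le\eps\}$ such that
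\[
K\subset\sigma(H)+D .
\]
\end{definition}

The set $D$ need not be a neighborhood of $\theta$. If $\F$ is trivial and $H$ is
required to be finite, this is the strong convex total boundedness of \cite{DTW}.
Example~\ref{needle} shows that allowing a countable $H$ enlarges the class of
compact convex sets that qualify.

\begin{definition}
Let $K\subset G$ be $\sigma$--stable sets. A set--valued mapping $T:G\to2^K$ is a
\emph{stable Kakutani mapping} if its values are nonempty and $L^0$--convex, and
its graph $\{(x,y):x\in G,\ y\in T(x)\}$ is $\sigma$--stable and closed in
$G\times K$. A fixed point of $T$ is a point $x$ with $x\in T(x)$.
\end{definition}

A $\sigma$--stable single--valued mapping $G\to K$ that is continuous for $\Tel$
or for $\Tc$ has a closed graph, so it is a stable Kakutani mapping. The same is
true of a $\sigma$--stable $\Tc$--upper semicontinuous mapping with nonempty
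closed $L^0$--convex values, because $\Tc$ is a regular topology.

\begin{theorem}\label{main}
Let $G$ be a $\sigma$--stable $L^0$--convex subset of an $RPN$ module, and let
$K\subset G$ be stably compact and $L^0$--convexly separable. Then every stable
Kakutani mapping $T:G\to2^K$ has a fixed point.
\end{theorem}

In an $RLC$ module every stably compact set is $L^0$--convexly separable
(Lemma~\ref{tb}). This gives the following random form of Himmelberg's theorem
\cite{Him}.

\begin{corollary}\label{rlc}
Let $G$ be a $\sigma$--stable $L^0$--convex subset of a $\sigma$--stable $RLC$
module and $K\subset G$ a stably compact set. Then every stable Kakutani mapping
$T:G\to2^K$ has a fixed point.
\end{corollary}

The single--valued case is the random Schauder--Tychonoff theorem
\cite[Theorem~2.45]{GMT}. The case $G=K$ in an $RN$ module gives the random
Kakutani theorem of \cite{TMGYS}, as well as the theorem from which we started.

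\begin{corollary}[{\cite[Theorem 1.12]{GWXYC}}]
If $G$ is a random sequentially compact $L^0$--convex set in an $RN$ module, each
$\sigma$--stable random sequentially continuous $T:G\to G$ has a fixed point.
\end{corollary}

To see this, pass to the completion of the module, which is $\sigma$--stable. We
must check that the graph of $T$ is closed. If $(x_n,Tx_n)\to(x,y)$, pass to a
subsequence along which the convergence is almost sure. Random sequential
continuity means that $Tx_{n_k}\to Tx$ along some random subsequence. Since also
$Tx_{n_k}\to y$, we get $y=Tx$.

Theorem~\ref{main} says more even inside an $RN$ module. On a set that is separable
in the random sense, compactness and continuity may refer to any weaker $RPN$
structure.

\begin{corollary}\label{two}
Let $(E,\Q)$ be an $RPN$ module and $\|\cdot\|$ an $L^0$--norm on $E$. Suppose
that for each $\rho\in\Q$ and $\eps>0$ there is $\delta\in L^0_{++}$ such that
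$\|x\|\le\delta$ implies $\rho(x)\le\eps$. Let $G$ be $L^0$--convex and stably
compact for $\Q$. Suppose that some countable $H\subset E$ satisfies
$\bigwedge_{h\in H}\|x-h\|=0$ for all $x\in G$. Then every $T:G\to2^G$ that is a
stable Kakutani mapping for $\Q$ has a fixed point.
\end{corollary}

Indeed, take $D=\{x:\|x\|\le\delta\}$ in Definition~\ref{cs}. Given $x\in G$,
enumerate $H$ and partition $\Omega$ according to the first $h$ with
$\|x-h\|<\delta$. This shows that $x\in\sigma(H)+D$.

Here is the idea behind Theorem~\ref{main}. The translates $d_j+D$ that cover $K$
are not open, so compactness cannot be applied to them. Thickening all of them by
the same amount would not help, because without local convexity an average of many
small errors can be large. We thicken the $j$th translate by about $2^{-j}\eps$
instead. The error of the resulting projection then has two parts. One lies in $D$
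by convexity, and the other is bounded by a geometric series, however many
translates are used. Summable tolerances are familiar from Haver's work on
countable--dimensional spaces \cite{Hav}. The passage from approximations to fixed
points follows Klee \cite{Klee}, and the use of a different finite projection on
each member of a partition follows \cite{GWXYC}.

The next theorem describes what happens when the covering hypothesis is omitted.

\begin{theorem}\label{equiv}
Assertion {\rm(S)} is equivalent to the following one.
\begin{itemize}
\item[\rm(RS)] Over every base, each $\sigma$--stable selfmapping with closed
graph of a stably compact $L^0$--convex subset of an $RPN$ module has a fixed
point.
\end{itemize}
\end{theorem}

Thus a reader who accepts the proof in \cite{C05} obtains (RS) outright. Avil\'es
and Zapata \cite{AZ} proposed Boolean valued transfer as a way to derive random
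fixed point theorems from classical ones. Our proof of Theorem~\ref{equiv} is in
that spirit, but it is elementary and uses no transfer principle.

\subsection{Fixed points under convergence in probability}

Let $\F$ be a sub--$\sigma$--algebra of $\cE$, where $(\Omega,\cE,P)$ is a
probability space. Then $L^0(\cE)$ is an $RPN$ module with base $(\Omega,\F,P)$
under the positive integer multiples of
\[
\rho_\F(x)=\Ex[\,|x|\wedge1\mid\F\,].
\]
Its $(\eps,\lambda)$--topology is that of convergence in probability. Below,
$L^0$--convexity, $\sigma$--stability and stable compactness refer to this
structure.

\begin{theorem}\label{prob}
Let $G\subset L^0(\cE)$ be $\sigma$--stable and $L^0$--convex, let $K\subset G$ be
stably compact, and let $T:G\to2^K$ be a stable Kakutani mapping. Then $T$ has a
fixed point in each of the following cases:
\begin{enumerate}[\rm(1)]
\item there is $Z\in L^0_{++}(\cE)$ with $\Ex[Z|x|\mid\F]<\infty$ for every
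$x\in K$;
\item $G\subset L^0_+(\cE)$ and $G$ is bounded in probability;
\item $G=K\subset L^0_+(\cE)$.
\end{enumerate}
\end{theorem}

With $Z=1$, case (1) covers all subsets of the conditional spaces $L^r_\F(\cE)$,
$1\le r\le\infty$, of \cite[Example~1.9]{GWXYC}. In these spaces compactness and
continuity may therefore be taken in probability instead of in the $L^0$--norm. No
separability of $\cE$ is assumed.

For trivial $\F$, Corollary~\ref{two} and Theorem~\ref{prob} give the following
cases of the Schauder conjecture. We have not found them in the literature, except
as consequences of the claimed general solutions.

\begin{corollary}\label{classical}
A nonempty convex set has the FPP in each of the following cases:
\begin{enumerate}[\rm(1)]
\item it lies in a separable normed space, and it is equipped with a weaker
Hausdorff vector topology in which it is compact;
\item it consists of nonnegative random variables and is compact in $L^r(\cE)$ for
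some $0\le r<1$.
\end{enumerate}
\end{corollary}

For $r>0$, note that on a compact subset of $L^r(\cE)$ the topology coincides with
that of convergence in probability.

\section{Stable compactness and $L^0$--convex separability}\label{s2}

All sets in this section lie in $RPN$ modules. Lemmas~\ref{basic}--\ref{tb} are
versions of facts that are standard for $RN$ and $RLC$ modules (compare
\cite{GMPTY,GWXYC,JZ}). We prove them because our pseudonorms are not homogeneous.
Put $d_\rho(x,S)=\bigwedge_{s\in S}\rho(x-s)$.

\begin{lemma}\label{basic}
Let $S$ be $\sigma$--stable.
\begin{enumerate}[\rm(1)]
\item If $u:S\to L^0$ is $\sigma$--stable, $\eta\in L^0$ and $\bigwedge u(S)<\eta$
on $\Omega$, then $u(s)<\eta$ on $\Omega$ for some $s\in S$.
\item The function $d_\rho(\cdot,S)$ is $\sigma$--stable, and
$|d_\rho(x,S)-d_\rho(y,S)|\le\rho(x-y)$.
\item The closure of $S$, in $\Tel$ or in $\Tc$, is the $\sigma$--stable set
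$\{x:d_\rho(x,S)=0\text{ for all }\rho\in\Q\}$.
\item The mapping $(\xi,x)\mapsto\xi x$ is continuous on $L^0(\F,[0,1])\times E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $s_n\in S$ with $\inf_nu(s_n)=\bigwedge u(S)$. Let $A_n$ be the event
that $n$ is the first index with $u(s_n)<\eta$, and take $s=\sum_nI_{A_n}s_n$.

(2) If $I_Ax=I_Ay$, then $\rho(x-s)=\rho(y-s)$ on $A$ for every $s$, so the two
infima agree on $A$. The inequality follows from (P1) and from $\rho(-x)=\rho(x)$,
which is a consequence of (P2).

(3) A point $x$ of the $\Tel$--closure satisfies $\Ex[d_\rho(x,S)\wedge1]=0$ for
all $\rho$. Suppose next that all $d_\rho(x,S)$ vanish, and let $(\rho_n)$,
$\eta$, $(A_n)$ define a basic $\Tc$--neighborhood. By (1) there are $s_n\in S$
with $\rho_n(x-s_n)<\eta$ on $\Omega$, and $x-\sum_nI_{A_n}s_n$ lies in that
neighborhood. So $x$ is in the $\Tc$--closure, which is contained in the
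$\Tel$--closure. The $\sigma$--stability follows from (2).

(4) On the event $\{|\xi-\xi'|\le1/n\}$ we have
$\rho(\xi x-\xi'x')\le\rho(x/n)+\rho(x-x')$. Now use (P4).
\end{proof}

By Lemma~\ref{basic}, a $\sigma$--stable set $K$ is stably compact if and only if
each filter base $\mathcal B$ of $\sigma$--stable subsets of $K$ has a cluster
point $x\in K$. Moreover, $x$ is a cluster point if and only if for all
$B\in\mathcal B$, $\rho\in\Q$ and $\eps>0$ some $y\in B$ satisfies
$\rho(x-y)\le\eps$.

\begin{lemma}\label{product}
Relatively closed $\sigma$--stable subsets and finite products of stably compact
sets are stably compact. So is $L^0(\F,\Delta_m)$, where $\Delta_m$ is the
standard simplex in $\mathbb R^{m+1}$.
\end{lemma}

\begin{proof}
The first assertion is immediate. Let $\mathcal B$ be a filter base of
$\sigma$--stable subsets of $K_1\times K_2$, and let $x_1$ be a cluster point of
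its first projections. The sets
\[
\{(y_1,y_2)\in B:\rho(x_1-y_1)\le\eps\},
\]
where $B$, $\rho$ and $\eps$ vary, are nonempty and $\sigma$--stable and form a
filter base. If $x_2$ is a cluster point of their second projections, then
$(x_1,x_2)$ is a cluster point of $\mathcal B$.

For the last assertion it now suffices to treat $L^0(\F,[0,1])$. Given a filter
base $\mathcal B$ of $\sigma$--stable subsets, put
$x=\bigwedge_{B\in\mathcal B}\bigvee B$. Fix $B\in\mathcal B$ and $\eps>0$. There
are members $B_n\subset B$ of $\mathcal B$ with $x=\inf_n\bigvee B_n$.
Lemma~\ref{basic}(1), applied to $u(s)=-s$, gives $x_n\in B_n$ with
$x_n\ge\bigvee B_n-\eps\ge x-\eps$. Concatenate the $x_n$ according to the first
$n$ with $\bigvee B_n<x+\eps$. The result is an element $y\in B$ with
$|x-y|\le\eps$.
\end{proof}

\begin{lemma}\label{cover}
Let $K$ be stably compact and let $u_i:K\to L^0_+$, $i\in I$, be $\sigma$--stable
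continuous functions with $\bigvee_iu_i(x)>0$ on $\Omega$ for each $x\in K$. Then
there are a partition $(A_n)$ and nonempty finite sets $J_n\subset I$ such that
\[
\sum_{i\in J_n}u_i(x)>0\ \text{ on }A_n\qquad\text{for all }x\in K,\ n\in\N .
\]
\end{lemma}

\begin{proof}
For a nonempty finite $J\subset I$ put $u_J=\sum_{i\in J}u_i$. Consider the events
$B$ such that $I_Bu_J(x)=0$ for some $x\in K$. By $\sigma$--stability they are
closed under countable unions, so there is an essentially largest one, $B_J$. By
maximality, $u_J(x)>0$ on $\Omega\setminus B_J$ for every $x\in K$.

Choose $(J_n)$ so that $B=\bigcap_nB_{J_n}$ is the essential infimum of all the
$B_J$. The sets $F_J=\{x\in K:I_Bu_J(x)=0\}$ are nonempty, relatively closed and
$\sigma$--stable, and $F_J\cap F_{J'}=F_{J\cup J'}$. Hence they have a common
point $x$. Every $u_i(x)$ vanishes on $B$, so $P(B)=0$. It remains to make the
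events $\Omega\setminus B_{J_n}$ disjoint.
\end{proof}

\begin{lemma}\label{tb}
Let $K$ be stably compact, $\rho\in\Q$ and $\eps>0$. There are a partition $(A_n)$
and nonempty finite sets $H_n\subset K$ such that
\begin{equation}\label{net}
\min_{h\in H_n}\rho(x-h)<\eps\ \text{ on }A_n
\qquad\text{for all }x\in K,\ n\in\N .
\end{equation}
Hence $K\subset\sigma(\bigcup_nH_n)+\{x:\rho(x)\le\eps\}$. In particular, stably
compact subsets of $\sigma$--stable $RLC$ modules are $L^0$--convexly separable.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{cover} to $u_h(x)=(\eps-\rho(x-h))^+$, $h\in K$. For the
inclusion, split each $A_n$ according to the first $h\in H_n$ with
$\rho(x-h)<\eps$. If $\rho$ is an $L^0$--seminorm, the $\sigma$--stable set
$\{x:\rho(x)\le\eps\}$ is $L^0$--convex.
\end{proof}

The last lemma of this section moves the centers in Definition~\ref{cs} into $K$.

\begin{lemma}\label{center}
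Let $K$ be $\sigma$--stable and $L^0$--convexly separable, $\rho\in\Q$ and
$\eps>0$. There are a sequence $(d_j)_{j\ge1}$ in $K$ and a $\sigma$--stable
$L^0$--convex set $D$ such that $\theta\in D$, $\rho\le\eps$ on $D$, and
$K\subset\sigma(\{d_j:j\ge1\})+D$.
\end{lemma}

\begin{proof}
Take $H=\{h_j:j\ge1\}$ and $D'$ from Definition~\ref{cs} for $\eps/2$, and put
$D=D'-D'$. This set has the stated properties, apart from the covering, which we
now check.

For each $j$ consider the events $B$ such that $I_Bx=I_B(h_j+c)$ for some $x\in K$
and $c\in D'$. They are closed under countable unions because $K$ and $D'$ are
$\sigma$--stable. Let $B_j$ be the essentially largest one, with witnesses
$d_j\in K$ and $c_j\in D'$. Any $y\in K$ has the form $\sum_jI_{A_j}h_j+c$ with
$c\in D'$. Then $A_j\subset B_j$, and so
\[
y=\sum_jI_{A_j}d_j+\Big(c-\sum_jI_{A_j}c_j\Big)\in\sigma(\{d_j:j\ge1\})+D.\qedhere
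\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s3}

In this section $G$ is $\sigma$--stable and $L^0$--convex, $K\subset G$ is stably
compact, and $T:G\to2^K$ is a stable Kakutani mapping with graph $\Gamma$. For
points $d_0,\dots,d_m\in K$ we write
\[
b:L^0(\F,\Delta_m)\to G,\qquad b(t)=\sum_{j=0}^mt_jd_j .
\]
This mapping is $\sigma$--stable and continuous. A mapping
$\varphi:E\to L^0(\F,\Delta_m)$ is called \emph{$\rho$--Lipschitz} if
$|\varphi(y)-\varphi(y')|\le L\rho(y-y')$ for some real constant $L$ and all
$y,y'$, where $|\cdot|$ is the Euclidean norm.

The first lemma provides the Schauder projection. It is the only step that uses
$L^0$--convex separability.

\begin{lemma}\label{proj}
Suppose that $K$ is $L^0$--convexly separable, and let $\rho\in\Q$ and $\eps>0$.
There is a partition $(A_n)$ with the following property. For each $n$ there are
$m\in\N$, points $d_0,\dots,d_m\in K$ and a $\sigma$--stable $\rho$--Lipschitz
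mapping $\varphi:E\to L^0(\F,\Delta_m)$ such that
\[
\rho\big(y-b(\varphi(y))\big)\le4\eps\ \text{ on }A_n\qquad\text{for all }y\in K .
\]
\end{lemma}

\begin{proof}
Take $(d_j)_{j\ge1}$ and $D$ from Lemma~\ref{center}, and put
\[
d_0=d_1,\qquad\eps_j=2^{-j}\eps,\qquad w_j(y)=d_\rho(y,d_j+D)\quad(y\in E,\ j\ge1).
\]
Each $y\in K$ has the form $\sum_jI_{B_j}d_j+c$ with $c\in D$ and $(B_j)$ a
partition, and then $w_j(y)=0$ on $B_j$. So Lemma~\ref{cover} applies to the
functions $(\eps_j-w_j)^+$. Let $(A_n)$ and $(J_n)$ be as in that lemma. Fix $n$
and put $m=\max J_n$. Define on $E$
\[
u_j=(2\eps_j-w_j)^+,\qquad U=\sum_{j=1}^mu_j,\qquad
\varphi_j=\frac{u_j}{U\vee\eps_m}\ \ (1\le j\le m),\qquad
\varphi_0=1-\sum_{j=1}^m\varphi_j .
\]
By Lemma~\ref{basic}(2), $\varphi=(\varphi_0,\dots,\varphi_m)$ is $\sigma$--stable
and $\rho$--Lipschitz.

Let $y\in K$. At almost every point of $A_n$ some $j\le m$ has $w_j(y)<\eps_j$,
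and hence $u_j(y)>\eps_j\ge\eps_m$. Therefore $\varphi_0(y)=0$ on $A_n$. By
Lemma~\ref{basic}(1), choose $c_j\in D$ so that $e_j=y-d_j-c_j$ satisfies
$\rho(e_j)\le w_j(y)+\eps_j$. Where $\varphi_j(y)>0$ we have $w_j(y)<2\eps_j$. So
(P2) and (P3) give
\[
\rho(\varphi_j(y)e_j)\le3\eps_j\qquad(1\le j\le m).
\]
The element $c=\sum_{j=1}^m\varphi_j(y)c_j$ lies in $D$, since $D$ is
$L^0$--convex and contains $\theta$. Finally,
\[
I_{A_n}\big(y-b(\varphi(y))\big)=I_{A_n}\Big(c+\sum_{j=1}^m\varphi_j(y)e_j\Big),
\]
and the pseudonorm of the right side is at most $\eps+3\sum_j\eps_j\le4\eps$.
\end{proof}

The next lemma adapts Kakutani's triangulation argument \cite{Kak}. It needs no
local convexity, because only $m+1$ values of $T$ are combined at a time, however
fine the triangulation is.

\begin{lemma}\label{coin}
Let $d_0,\dots,d_m\in K$ and $\rho\in\Q$, and let $\varphi:E\to L^0(\F,\Delta_m)$
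be $\sigma$--stable and $\rho$--Lipschitz. Then some $y\in K$ satisfies
$y\in T(b(\varphi(y)))$.
\end{lemma}

\begin{proof}
Write $\Delta=L^0(\F,\Delta_m)$. The set
$X=\Delta\times\Delta\times\Delta^{m+1}\times K^{m+1}$ is stably compact by
Lemma~\ref{product}. For $k\in\N$ let $F_k$ consist of the points
$(t,\lambda,(v_i)_{i=0}^m,(y_i)_{i=0}^m)\in X$ such that
\begin{equation}\label{Fk}
y_i\in T(b(v_i))\ \text{ and }\ |v_i-t|\le\frac1k\ \text{ for all }i,\qquad
\Big|\varphi\Big(\sum_{i=0}^m\lambda_iy_i\Big)-t\Big|\le\frac1k .
\end{equation}
These sets decrease. They are closed under concatenation, and they are closed in
$X$ by Lemma~\ref{basic}(4) and the closedness of $\Gamma$. We show that each
$F_k$ is nonempty.

Triangulate $\Delta_m$ with mesh at most $1/k$. For each vertex $v$, let
$\beta_v:\Delta_m\to[0,1]$ be its barycentric coordinate function, and choose
$y_v\in T(b(v))$. Let $R$ be the set of rational points of $\Delta_m$, and put
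\[
g(t)=\varphi\Big(\sum_v\beta_v(t)y_v\Big)\in\Delta\qquad(t\in R).
\]
If $\max_v|\beta_v(t)-\beta_v(t')|\le1/l$ with $l\in\N$, then
\[
|g(t)-g(t')|\le L\sum_v\rho(y_v/l),
\]
and the right side tends to $0$ a.s.\ as $l\to\infty$. These are countably many
relations. So, once representatives are fixed, $t\mapsto g(t)(\omega)$ is
uniformly continuous on $R$ for almost every $\omega$. Its continuous extension to
$\Delta_m$ has a fixed point by Brouwer's theorem, so $|g(t)(\omega)-t|\le1/k$ for
some $t\in R$. Hence there is a partition $(B_t)_{t\in R}$ with $|g(t)-t|\le1/k$
on $B_t$.

For $t\in R$, let $v_0,\dots,v_m$ be the vertices of an $m$--simplex of the
triangulation containing $t$, and put
\[
z(t)=\big(t,(\beta_{v_i}(t))_i,(v_i)_i,(y_{v_i})_i\big)\in X .
\]
This point satisfies the first two conditions in \eqref{Fk}, and it satisfies the
third on $B_t$. Thus $\sum_{t\in R}I_{B_t}z(t)\in F_k$.

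By stable compactness the $F_k$ have a common point. At this point $v_i=t$ for all
$i$, so $y=\sum_i\lambda_iy_i$ belongs to the $L^0$--convex set $T(b(t))$.
Moreover $\varphi(y)=t$.
\end{proof}

\begin{lemma}\label{limit}
Suppose that for each $\rho\in\Q$ and $\eps>0$ some $(x,y)\in\Gamma$ satisfies
$\rho(x-y)\le\eps$. Then $T$ has a fixed point.
\end{lemma}

\begin{proof}
The sets
\[
S_{\rho,\eps}=\{y\in K:\text{there is $x$ with }(x,y)\in\Gamma
\text{ and }\rho(x-y)\le\eps\}
\]
are $\sigma$--stable and form a filter base. Let $z\in K$ be a cluster point. For
each $\rho$ and $\eps$ there is $(x,y)\in\Gamma$ with $\rho(z-y)\le\eps$ and
$\rho(z-x)\le2\eps$. So the point $(z,z)\in G\times K$ lies in the closure of
$\Gamma$, and hence in $\Gamma$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Fix $\rho\in\Q$ and $\eps>0$, and take the partition $(A_n)$ of Lemma~\ref{proj}.
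For each $n$, apply Lemma~\ref{coin} to the corresponding $b$ and $\varphi$. This
gives $(x_n,y_n)\in\Gamma$ with $x_n=b(\varphi(y_n))$, so that
$\rho(x_n-y_n)\le4\eps$ on $A_n$. The concatenation
$(x,y)=\sum_nI_{A_n}(x_n,y_n)$ belongs to $\Gamma$ and satisfies
$\rho(x-y)\le4\eps$. Lemma~\ref{limit} now gives a fixed point.
\end{proof}

\section{Proofs of Theorems \ref{prob} and \ref{equiv}}\label{s4}

We need one known result on convex sets of nonnegative random variables.

\begin{proposition}[{\cite[Lemma 2.3]{BS}}]\label{yan}
If a convex set $C\subset L^0_+(\cE)$ is bounded in probability, then it is
bounded in $L^1(P')$ for some probability measure $P'$ equivalent to $P$.
\end{proposition}

\begin{proof}[\textbf{Proof of Theorem \ref{prob}}]
(1) By Theorem~\ref{main} it suffices to show that $K$ is $L^0$--convexly
separable. We may assume $Z\le1$. Put $q(x)=\Ex[Z|x|\mid\F]$, with values in
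$[0,\infty]$.

Given $\eps>0$, choose an $\F$--measurable positive integer $N$ with
$P(Z<1/N\mid\F)\le\eps/2$. This is possible since $P(Z<1/n\mid\F)\to0$ a.s. Put
\[
\delta=\frac{\eps}{2N},\qquad D=\{x\in L^0(\cE):q(x)\le\delta\}.
\]
The set $D$ is $\sigma$--stable and $L^0$--convex. Since
$|x|\wedge1\le I_{\{Z<1/N\}}+NZ|x|$, we have $\rho_\F\le\eps$ on $D$.

Next we construct $H$. By Lemma~\ref{tb} there is a countable set $H_0$ such that
each $x\in K$ is a limit in probability of elements of $\sigma(H_0)$. Fix
representatives of the members of $H_0$. Let $\mathcal A$ be the countable algebra
generated by the events $\{h>r\}$, $h\in H_0$, $r\in\mathbb Q$, and let
$\mathcal H$ be the $\sigma$--algebra generated by $\F\cup\mathcal A$. Every
$x\in K$ has an $\mathcal H$--measurable representative.

Let $H$ be the countable set of rational--valued $\mathcal A$--simple functions.
Every rational--valued simple function over the algebra generated by
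$\F\cup\mathcal A$ is a finite concatenation of elements of $H$. So these finite
concatenations are dense in $L^1(\Omega,\mathcal H,Z\,dP)$.

Fix $x\in K$, and put $a=\inf_{h\in H}q(x-h)$ and $B_n=\{q(x)\le n\}\in\F$. Then
$I_{B_n}x\in L^1(\Omega,\mathcal H,Z\,dP)$. Each finite concatenation $h'$ of
elements of $H$ satisfies $a\le q(x-h')$, whence
\[
\Ex[I_{B_n}a]\le\Ex\big[I_{B_n}Z|x-h'|\big]\le\Ex\big[Z|I_{B_n}x-h'|\big].
\]
By density $a=0$ on every $B_n$, and therefore on $\Omega$. Partitioning $\Omega$
according to the first $h\in H$ with $q(x-h)<\delta$, we obtain
$x\in\sigma(H)+D$.

(2) The set $G$ is convex, so Proposition~\ref{yan} gives case (1) with
$Z=dP'/dP$.

(3) It suffices to show that $K$ is bounded in probability. Take $(A_n)$ and
$(H_n)$ as in \eqref{net} for $\rho_\F$ and $\eps$. Choose $l$ with
$P(A_1\cup\dots\cup A_l)\ge1-\eps$, and put
$M=\max\{|h|:h\in H_1\cup\dots\cup H_l\}$. For each $x\in K$ there is
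$x'\in\sigma(H_1\cup\dots\cup H_l)$ with $\Ex[|x-x'|\wedge1]\le2\eps$. Hence
$P(|x|>M+1)\le2\eps$, where the finite random variable $M$ does not depend on $x$.
As $\eps$ is arbitrary, $K$ is bounded in probability.
\end{proof}

For Theorem~\ref{equiv} we first show that the mappings in (RS) are uniformly
continuous in a random sense.

\begin{lemma}\label{uc}
Let $G$ be stably compact and let $T:G\to G$ be $\sigma$--stable with closed
graph. Given $\rho\in\Q$ and $k\in\N$, there are a partition $(A_n)$, pseudonorms
$\pi_n\in\Q$ and integers $l_n\ge1$ such that, for all $x,x'\in G$ and $n\in\N$,
\begin{equation}\label{ucf}
\rho(Tx-Tx')<1/k\quad\text{on }A_n\cap\{\pi_n(x-x')\le1/l_n\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the graph of $T$. By Lemma~\ref{product}, $\Gamma\times\Gamma$ is
stably compact. Consider the following $\sigma$--stable continuous functions of
$((x,y),(x',y'))\in\Gamma\times\Gamma$:
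\[
u_0=\big(1/k-\rho(y-y')\big)^+,\qquad
u_{\pi,l}=\big(\pi(x-x')-1/l\big)^+\quad(\pi\in\Q,\ l\in\N).
\]
If all $u_{\pi,l}$ vanish on an event $B$ at some point of $\Gamma\times\Gamma$,
then $I_Bx=I_Bx'$. By locality $I_By=I_By'$, so $u_0=1/k$ on $B$. Thus
Lemma~\ref{cover} applies and gives $(A_n)$ and $(J_n)$. Choose $\pi_n\in\Q$ and
$l_n\in\N$ so that $\pi\le\pi_n$ and $l\le l_n$ for every pair $(\pi,l)\in J_n$.
On the event in \eqref{ucf} the corresponding $u_{\pi,l}$ all vanish, so $u_0>0$
there.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{equiv}}]
Taking a trivial base shows that (RS) implies (S). Conversely, assume (S), and let
$G$ and $T$ be as in (RS). By Lemmas~\ref{basic}(1) and~\ref{limit}, it suffices
to prove that, for each fixed $\rho^*\in\Q$,
\begin{equation}\label{goal}
\bigwedge_{x\in G}\rho^*(Tx-x)=0 .
\end{equation}

\emph{Step 1: countable data.} By a recursion of length $\N$, choose a countable
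family $\Q_0\subset\Q$ that contains $\rho^*$, is closed under finite sums, and
contains the pseudonorms $\pi_n$ of Lemma~\ref{uc} for every $\rho\in\Q_0$ and
$k\in\N$. Choose likewise a countable set $H\subset G$ that is closed under $T$
and under rational convex combinations, and contains the sets $H_n$ of
Lemma~\ref{tb} for every $\rho\in\Q_0$ and $\eps=1/k$. Let $V$ be the rational
linear span of $H$. It is countable.

Fix a representative $\omega\mapsto\rho_\omega(v)$ of $\rho(v)$ for all
$\rho\in\Q_0$ and $v\in V$. Outside a single null set, the following hold
pointwise for all $\rho\in\Q_0$:
\begin{itemize}
\item (P1) and (P4) on $V$, and (P2) on $V$ for rational constants $\xi$;
\item \eqref{net} with $\eps=1/k$, and \eqref{ucf}, for all $k,n\in\N$ and
$x,x'\in H$.
\end{itemize}

\emph{Step 2: a deterministic problem at each $\omega$.} Fix $\omega$ outside this
null set. The functions $\rho_\omega$ define a pseudometrizable group topology on
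$V$. Multiplication $\mathbb Q\times V\to V$ is jointly continuous, since
\[
\rho_\omega(rv-r'v')\le\rho_\omega((r-r')v)+\lceil|r'|\rceil\,\rho_\omega(v-v').
\]
The Hausdorff completion of a topological module is a topological module over the
completion of the ring \cite[Chapter~III, \S6]{Bou}. So the Hausdorff completion
$X_\omega$ of $V$ is a complete metrizable real topological vector space. Each
$\rho_\omega$ extends continuously to it.

Let $C_\omega$ be the closure of the image of $H$ in $X_\omega$. It is convex
because $H$ is closed under rational convex combinations. It is totally bounded by
\eqref{net}, and hence compact. By \eqref{ucf}, $T:H\to H$ is uniformly continuous
for the $\rho_\omega$, so it induces a continuous mapping
$f_\omega:C_\omega\to C_\omega$.

\emph{Step 3: return to the module.} By (S), the continuous function
$z\mapsto\rho^*_\omega(f_\omega(z)-z)$ vanishes somewhere on $C_\omega$. Since the
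image of $H$ is dense in $C_\omega$,
\[
\inf_{h\in H}\rho^*_\omega(Th-h)=0 .
\]
This holds for almost every $\omega$, and $H$ is countable, so \eqref{goal}
follows. No measurable choice of fixed points of the $f_\omega$ is needed.
\end{proof}

\section{Concluding remarks}\label{s5}

One might suspect that a compact convex set satisfying Definition~\ref{cs} is
affinely homeomorphic to a subset of a locally convex space, so that
Theorem~\ref{main} would reduce to Corollary~\ref{rlc}. This fails already for a
trivial base. The example is a form of Roberts' needle point construction
\cite{Rob,KPR}. Its purpose is only to separate the hypotheses; for the FPP of
sets built in this particular way, compare \cite{NT}.

\begin{example}\label{needle}
Let $\F$ be trivial, $(\Omega,\cE,P)$ atomless, and $\rho(x)=\Ex[|x|\wedge1]$. Put
$\eta_n=4^{-n}$. Let $\xi_n$ have density $\eta_ns^{-2}$ on $[1,e^{1/\eta_n}]$,
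with its remaining mass at $0$. Then, for $s>0$,
\[
\Ex\xi_n=1,\qquad\rho(\xi_n)\le\eta_n,\qquad P(\xi_n>s)\le\eta_n/s,\qquad
\Ex[\xi_n^2I_{\{\xi_n\le s\}}]\le\eta_ns .
\]
Choose an integer $M_n\ge n^2\operatorname{Var}\xi_n$ and independent copies
$\xi_{n,i}$, $1\le i\le nM_n$, of $\xi_n$. Let $K\subset L^0_+(\cE)$ be the closed
convex hull of all the $\xi_{n,i}$.

We first show that $K$ is compact. Let $t_i\ge0$ and $\sum_it_i\le1$, and put
\[
S=\sum_it_i\xi_{n,i},\qquad S'=\sum_it_i\xi_{n,i}I_{\{t_i\xi_{n,i}\le1\}} .
\]
Then $P(S\ne S')\le\eta_n$, $\operatorname{Var}S'\le\eta_n$ and
$0\le\Ex S'\le\sum_it_i$. Hence $\rho(S-\Ex S')\le2^{1-n}$. Summing over $n>l$, we
see that $K$ lies within distance $2^{1-l}$ of the compact set
\[
\operatorname{conv}\big(\{0\}\cup\{\xi_{n,i}:n\le l\}\big)+[0,1].
\]
So $K$ is totally bounded and complete. By the proof of Theorem~\ref{prob}, it is
$L^0$--convexly separable.

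Now suppose that $r$ convex sets cover $K$. For $n\ge r$, one of them contains
$M_n$ of the variables $\xi_{n,i}$, and hence their average. This average is
within $1/n$ of the constant $1$, while each $\xi_{n,i}$ is within $\eta_n$ of
$0$. That convex set therefore has diameter at least $1-\eta_n-1/n$. Thus $K$ is
not convexly totally bounded. In particular it is not affinely homeomorphic to a
subset of a Hausdorff locally convex space.
\end{example}

\begin{remark}
The countable set $H$ in Corollary~\ref{two} cannot be dispensed with unless one
proves (S). Indeed, let $C$ be a compact convex set as in (S). The gauge of the
compact set $\operatorname{conv}(C\cup-C)$ is a norm on the span of $C$, and its
topology is stronger than the given one. For a trivial base, $C$ then satisfies
every other hypothesis of the corollary.
\end{remark}

Nonnegativity enters Theorem~\ref{prob}(3) only through Proposition~\ref{yan}. Our
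method does not answer the following question, although by Theorem~\ref{equiv} a
negative answer would disprove (S).

\begin{problem}
Let $G$ be an arbitrary stably compact $L^0$--convex subset of $L^0(\cE)$. Must
each $\sigma$--stable selfmapping of $G$ that is continuous in probability have a
fixed point?
\end{problem}

\end{document}
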